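\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\Cp}{\overline{\C_+}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\detp}{\det\nolimits_p}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf Levinson's theorem for time-periodic potentials\\ and the failure of its elastic form}
\author{Claude}
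\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Levinson's theorem for the Schr\"odinger equation in dimension $d\ge3$ with a time-periodic potential bounded by $C\langle x\rangle^{-\rho}$, $\rho>2$. The number of Floquet bound states is finite. Up to an explicit term due to a threshold resonance, it equals minus the winding number of the full Floquet scattering matrix over one period of the quasi-energy. No smallness, symmetry, regularity or spectral assumption is made, and the decay rate is optimal. We then show that the phase shift of the elastic channel, which was proposed for this purpose in 1996, does not count the bound states in general. There are smooth, compactly supported, radial potentials with arbitrarily weak driving which have no bound state and whose elastic phase shift at zero energy is $\pi$.
\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Le} recovers the number of bound states of a Schr\"odinger operator from the phase of its scattering matrix. Kellendonk and Richard \cite{KR1,KR2} showed that it is a topological statement: once the path of scattering matrices is closed in the right way at the thresholds, the number of bound states is a winding number. For static potentials this point of view has been carried out in every dimension \cite{AR}.

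Much less is known for potentials which are periodic in time. The energy is then conserved only modulo the driving frequency. Every bound state is embedded in the continuum, infinitely many channels are open at every quasi-energy, and a new channel opens once per period. The wave operators are complete, and the eigenvalues can accumulate only at the threshold \cite{Yj,Ho,MoS}. The threshold itself has been studied for rapidly decaying or compactly supported potentials \cite{GJY,CCL}, and under spectral hypotheses \cite{Go}. Trace formulas are known on the lattice \cite{Ko}. Concerning Levinson's theorem, Martin and Sassoli de Bianchi \cite{MS} proposed in 1996 that the zero-energy limit of the phase shift in the \emph{elastic} channel is related to the number of bound states exactly as in the static case. We know of no rigorous theorem which counts the bound states of a general time-periodic potential from its scattering data.

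This paper provides such a theorem in all dimensions $d\ge3$, under the sole assumption that the potential is bounded by $C\langle x\rangle^{-\rho}$ with $\rho>2$. It also shows that the elastic relation cannot hold for all potentials, so that the inelastic amplitudes have to be taken into account. Dimensions one and two, where the free resolvent is unbounded at the threshold, are not treated.

The paper is organized as follows. Section \ref{secModel} describes the model in the stationary formalism of Howland and Yajima, and lists the known estimates on the free resolvent which are used later.

The main result, Theorem \ref{thmLev}, is stated and proved in Section \ref{secLev}. Its first assertion is that the number of bound states is finite, which to our knowledge is new at this rate of decay. The path of scattering matrices is closed by the shift of the channels, so there is no contribution from high energies. Two techniques are borrowed from the static theory. The scattering matrix is continued to the upper half-plane as in Pushnitski's work \cite{Pu}, and the singularities on the real axis are reduced to finite matrices as in \cite{JK,JN}. The decay is too slow for a resolvent expansion. We therefore expand only on the finite-dimensional space of singular vectors, which decay faster than the potential requires a priori.

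Section \ref{secEl} contains the counterexample to the elastic relation, Theorem \ref{thmEl}. It is based on the Breit--Wigner form of a narrow resonance. A static bound state is made to decay into three channels at equal rates, and then none of the three elastic amplitudes registers its disappearance. Some kernel estimates are postponed to the Appendix.

\section{The time-periodic model}\label{secModel}

\subsection{Bound states and threshold resonances}

Let $d\ge3$ and $\HH:=L^2(\R^d)$. We write $\HH_s$ for the weighted space with norm $\|f\|_s:=\|\langle x\rangle^sf\|$. Scalar products are linear in the second argument. The potential $V:\R\times\R^d\to\R$ is measurable, $2\pi$-periodic in $t$, and satisfies
\begin{equation}\label{hyp}
|V(t,x)|\le C\langle x\rangle^{-\rho}\qquad\text{for some }\rho>2 .
\end{equation}
Other periods reduce to this one by scaling. We may assume that $\rho<3$, and we set $w:=\langle x\rangle^{-\rho/2}$.

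Let $U(t,s)$ be the propagator of $-\Delta+V(t)$. The \emph{bound states} are the eigenvectors of $U(2\pi,0)$, and $N$ denotes the dimension of the space which they span.

Set $\K_s:=L^2(\R/2\pi\Z,\frac{dt}{2\pi};\HH_s)$ and $\K:=\K_0$. We write $\psi(t)=\sum_{n\in\Z}e^{-int}\psi_n$ and call $\psi_n$ the component of $\psi$ in the channel $n$. The Floquet operators on $\K$ are
\[
K_0:=-i\partial_t-\Delta=\bigoplus_{n\in\Z}(-\Delta-n),\qquad K:=K_0+V .
\]
The map $\varphi\mapsto e^{i\lambda t}U(t,0)\varphi$ is an isomorphism from $\ker\big(U(2\pi,0)-e^{-2\pi i\lambda}\big)$ onto $\ker(K-\lambda)$, see \cite{Yj,Ho}. Hence
\begin{equation}\label{defN}
N=\sum_{\lambda\in[0,1)}\dim\ker(K-\lambda).
\end{equation}
The shift of the channels is denoted by $\tau$, that is, $(\tau\psi)_n:=\psi_{n-1}$. It commutes with multiplication by functions of $(t,x)$.

\begin{defin}
A \emph{threshold resonance} is a distributional solution $\psi\in\K_{-1}\setminus\K$ of $(-i\partial_t-\Delta+V)\psi=0$ such that $\psi-\psi_0\in\K$. If there is one, we set $\nu:=\frac12$ for $d=3$ and $\nu:=1$ for $d=4$. In all other cases $\nu:=0$.
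\end{defin}

Lemma \ref{lemKer} will show that there is no threshold resonance for $d\ge5$.

\subsection{The free resolvent}

Let $r(z):=(-\Delta-z)^{-1}$ for $z$ in the upper half-plane $\C_+$. For real $z$ the same symbol stands for the boundary value from above. For $E>0$ define $\Gamma(E):\HH_s\to L^2(\mathbb S^{d-1})$, $s>\frac12$, by
\[
[\Gamma(E)f](\omega):=2^{-1/2}E^{(d-2)/4}\hat f(\sqrt E\,\omega),
\]
where $\hat f$ is the unitary Fourier transform, and set $\Gamma(E):=0$ for $E\le0$. Then $\im r(E)=\pi\Gamma(E)^*\Gamma(E)$. We write $\Sp_p$ for the Schatten classes, and use the following facts.

\begin{enumerate}
\item[(R1)] For $s>\frac12$ the map $z\mapsto r(z)\in\mathcal B(\HH_s,\HH_{-s})$ is continuous on $\Cp\setminus\{0\}$, and its norm is at most $C_\delta|z|^{-1/2}$ for $|z|\ge\delta$. For $s>1$ it is also continuous at $0$. See \cite{Ag,JK,Je,Ya}.
\item[(R2)] The operators $w\,r(z)\,w$, $z\in\Cp$, form a bounded subset of $\Sp_{d-1}$. This is \cite[Thm.~12]{FS} with $q=d/2$, which applies since $w\in L^d(\R^d)$.
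\item[(R3)] Let $s\ge1$ and $\delta>0$. If $E$ is real, $|E|\ge\delta$, $f\in\HH_s$ and $\Gamma(E)f=0$, then $\|r(E)f\|_{s-1}\le C_{s,\delta}\|f\|_s$.
\item[(R4)] The operator $r(0)$ maps $\HH_s$ to $\HH_{s-2}$ for $2-\frac d2<s<\frac d2$. For $\frac d2<s<\frac d2+1$ it maps $\{f\in\HH_s\mid\int f=0\}$ to $\HH_{s-2}$. See \cite{Mc}.
\end{enumerate}

Statement (R3) is elementary for $E\le-\delta$, and for $E=1$ it is Agmon's division theorem \cite[Thm.~3.2]{Ag}. For $E=k^2\ge\delta$, scaling the case $E=1$ gives
\[
\big\|\langle kx\rangle^{s-1}r(k^2)f\big\|\le Ck^{-2}\big\|\langle kx\rangle^sf\big\|\le C'k^{s-2}\|f\|_s .
\]
This controls the region $|x|\ge1$, and (R1) controls the region $|x|\le1$.

\subsection{The scattering matrix}

Write $V=vJv$ with $v:=|V|^{1/2}$ and $J:=\mathrm{sign}\,V$, where $J:=1$ on the set $\{V=0\}$. Let $\mathfrak h:=\ell^2\big(\Z;L^2(\mathbb S^{d-1})\big)$. For $z\in\Cp$ and $\lambda\in\R$ we set
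\[
R_0(z):=\bigoplus_{n\in\Z} r(z+n),\qquad M(z):=J+vR_0(z)v,
\]
and we define $Z(\lambda):\K\to\mathfrak h$ by $[Z(\lambda)u]_n:=\Gamma(\lambda+n)(vu)_n$. From now on $p\ge d+2$ is a fixed integer.

\begin{lemma}\label{lemM}
The map $M-J:\Cp\to\Sp_p$ is continuous and tends to $0$ as $\im z\to\infty$, uniformly in $\mathrm{Re}\,z$. The map $Z:\R\to\Sp_{2p}$ is continuous. One has
\[
M(z+1)=\tau^*M(z)\tau,\qquad Z(\lambda+1)=\tau^*Z(\lambda)\tau,\qquad \im M(\lambda)=\pi Z(\lambda)^*Z(\lambda),
\]
and $M(z)$ is invertible for $z\in\C_+$.
\end{lemma}

\begin{proof}
The three identities follow from the definitions. Recall that $v/w$ is bounded, and fix a real number $p'\in(d+1,p)$. By (R1) and (R2),
\[
\|w\,r(z+n)\,w\|_{\Sp_{p'}}^{p'}\le C\langle z+n\rangle^{-(p'-d+1)/2},
\]
and the right-hand side is summable in $n$. So $M-J$ is bounded in $\Sp_{p'}$ and tends to $0$ as $\im z\to\infty$. It is norm continuous by (R1), hence continuous in $\Sp_p$ by interpolation.

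The operator $\Gamma(E)w$ is norm continuous for $E>0$. It tends to $0$ as $E\to0$ and as $E\to\infty$, because $\pi\|\Gamma(E)w\|^2=\|\im w\,r(E)\,w\|$. So $Z$ is norm continuous. It is bounded in $\Sp_{2p'}$ by the third identity, and we interpolate again.

Finally, $M(z)$ is Fredholm of index $0$. If $z\in\C_+$ and $M(z)u=0$, then $0=\im\langle u,M(z)u\rangle=\im z\,\|R_0(z)vu\|^2$. Thus $vu=0$, and then $Ju=0$.
\end{proof}

Let $\Sigma:=\{\lambda\in\R\mid M(\lambda)\text{ is not invertible}\}$, a closed $1$-periodic set. For $\lambda\notin\Sigma$ the Floquet scattering matrix is the unitary operator on $\mathfrak h$ given by the usual stationary formula \cite{Ho,Ya}:
\begin{equation}\label{defS}
S(\lambda):=1-2\pi i\,Z(\lambda)M(\lambda)^{-1}Z(\lambda)^* .
\end{equation}
Its block $S_{mn}(\lambda)$ describes the scattering from the kinetic energy $\lambda+n$ to the kinetic energy $\lambda+m$. It acts as the identity on the closed channels, those with $\lambda+n\le0$, and it satisfies $S(\lambda+1)=\tau^*S(\lambda)\tau$.

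We measure its phase by the regularized determinant \cite[Ch.~9]{Si}. Set $g(y):=\sum_{j=1}^{p-1}(1-y)^j/j$. For $T\in1+\Sp_p$ with eigenvalues $y_j$, one has $\detp T=\prod_jy_je^{g(y_j)}$. This is a continuous function of $T\in1+\Sp_p$, and it does not vanish if $T$ is invertible. If $T_1\in1+\Sp_p$ is invertible and $T-T_1$ has finite rank, then
\begin{equation}\label{detrank}
\detp T=\detp T_1\cdot\det(T_1^{-1}T)\cdot\exp\Tr\big[g(T)-g(T_1)\big].
\end{equation}
Indeed, this is clear when $T_1-1$ has finite rank, and the general case follows by approximation.

\section{Levinson's theorem}\label{secLev}

For a continuous non-vanishing function $F$ on a path $I$, we denote by $\Var_I[F]$ the increment of its argument along $I$. Let $\e$ be the normalized positive constant function on $\mathbb S^{d-1}$, let $\e_n\in\mathfrak h$ be its copy in the channel $n$, and let $\Pi:=|\e_0\rangle\langle\e_0|$.

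\begin{theorem}\label{thmLev}
Let $d\ge3$ and let $V$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[i)] The number $N$ is finite, and so is the set $\Sigma\cap[0,1)$.
\item[ii)] The map $S-1$ extends to a continuous map $\R\setminus\Z\to\Sp_p$ which has one-sided limits at the integers. One has $S(0_+)=(1-2\Pi)S(0_-)$ if $\nu=\frac12$, and $S(0_+)=S(0_-)$ otherwise.
\item[iii)] The following equality holds:
\[
\frac1{2\pi}\,\Var_{(0,1)}\big[\detp S\big]=-(N+\nu).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
Since $S(1_-)=\tau^*S(0_-)\tau$, the curve $\detp S$ is closed unless $\nu=\frac12$. In that case it is closed by the arc $\big(1+(e^{i\theta}-1)\Pi\big)S(0_-)$, $\theta\in[0,\pi]$, and the resulting loop has winding number $-N$. The condition $\rho>2$ cannot be relaxed: the static potential $-c\langle x\rangle^{-2}$ has infinitely many bound states for $c>(d-2)^2/4$.
\end{rem}

The proof is completed in Section \ref{secContour}. We first study a single point $\lambda_0$, which is either a non-integer real number or the threshold $0$.

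\subsection{The singular vectors}

Let $\NN:=\ker M(\lambda_0)$, a space of finite dimension. For $u\in\NN$ one has $\pi\|Z(\lambda_0)u\|^2=\im\langle u,M(\lambda_0)u\rangle=0$. Therefore $Z(\lambda_0)u=0$ and $M(\lambda_0)^*u=0$. With $u\in\NN$ we associate
\[
f:=vu,\qquad\psi:=R_0(\lambda_0)f,\qquad\text{so that}\quad u=-Jv\psi,\quad f=-V\psi .
\]
If $\lambda_0=0$, the symbols $f^\flat,\psi^\flat$ stand for $f,\psi$ with the channel $0$ removed. Otherwise $f^\flat:=f$ and $\psi^\flat:=\psi$.

\begin{lemma}\label{lemKer}
Let $u\in\NN$.
\begin{enumerate}
\item[i)] One has $\psi^\flat\in\K_s$ for some $s>\frac12$.
\item[ii)] If $\lambda_0=0$, then $f_0\in\HH_s$ for some $s>\frac d2$, so that $a(u):=\int f_0$ is defined. If $a(u)=0$, then $f_0\in\HH_s$ for some $s>\frac d2+1$.
\item[iii)] Set $\NN_e:=\ker a$ if $\lambda_0=0$ and $d\le4$, and $\NN_e:=\NN$ otherwise. Then $u\mapsto\psi$ is an isomorphism from $\NN_e$ onto $\ker(K-\lambda_0)$. For $\lambda_0=0$, a threshold resonance exists if and only if $\NN_e\neq\NN$.
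\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma(\lambda_0+n)f_n=0$ for all $n$, (R3) shows that $f\in\K_s$ with $s\ge1$ implies $\psi^\flat\in\K_{s-1}$. We start from $f\in\K_{\rho/2}$.

If $\lambda_0\notin\Z$, we get successively $\psi\in\K$, $f=-V\psi\in\K_\rho$ and $\psi\in\K_{\rho-1}$.

If $\lambda_0=0$ and $f\in\K_s$ with $1<s<\frac d2$, then $\psi\in\K_{s-2}$ by (R3) and (R4), and so $f\in\K_{s+\rho-2}$. By iteration, $f\in\K_s$ for all $s<\frac d2+\rho-2$. This range contains values $s>\frac d2\ge\frac32$, which proves i) and the first part of ii). If $a(u)=0$, the second part of (R4) allows us to continue the iteration, and $f\in\K_s$ for all $s<\frac d2+\rho-1$.

By (R4) we now have $\psi_0\in\HH$ if $d\ge5$ or $a(u)=0$. If $d\le4$ and $a(u)\ne0$, then $\hat\psi_0=|\xi|^{-2}\hat f_0$ is not square integrable at the origin, while $\psi_0\in\HH_{-1}$. In all cases $(-i\partial_t-\Delta+V-\lambda_0)\psi=0$. So $\psi$ is an eigenvector for $u\in\NN_e\setminus\{0\}$, and a threshold resonance for $u\notin\NN_e$.

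Conversely, let $\psi$ be an eigenvector or a threshold resonance. Set $u:=-Jv\psi\in\K$ and $f:=vu=-V\psi$. Whenever $\psi_n\in\HH$, we have with $E:=\lambda_0+n$
\[
r(E+i\eps)f_n-\psi_n=i\eps\,r(E+i\eps)\psi_n\to0\qquad(\eps\to0_+),
\]
so that $\psi_n=r(E)f_n$. For a resonance, $\psi_0-r(0)f_0$ is harmonic and lies in $\HH_{-1}$, so it vanishes. Thus $\psi=R_0(\lambda_0)vu$ and $u\in\NN$. The map $u\mapsto\psi$ is injective because $u=-Jv\psi$.
\end{proof}

If $\NN_e\ne\NN$, we fix $u_*\in\NN$ with $a(u_*)=1$. For $z\in\Cp$ we set $\zeta:=z-\lambda_0$, $X:=M(z)-M(\lambda_0)$, and
\[
\kappa:=\frac{i\sqrt\zeta}{4\pi}\quad\text{if }d=3,\qquad\qquad\kappa:=-\frac{\zeta\log(-\zeta)}{16\pi^2}\quad\text{if }d=4 .
\]
The branches are continuous on $\Cp\setminus\{0\}$ and are such that $\kappa<0$ for small $\zeta<0$. Note that $\zeta=o(|\kappa|)$ as $\zeta\to0$.

\begin{lemma}\label{lemExp}
Let $u,u'\in\NN_e$, with associated functions $\psi,\psi'$. As $z\to\lambda_0$ in $\Cp$,
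\begin{align}
\langle u,Xu'\rangle&=\zeta\langle\psi,\psi'\rangle+o(|\zeta|),&\|Xu\|+\|X^*u\|&=o(|\zeta|^{1/2}),\label{exp1}\\
\langle u_*,Xu_*\rangle&=\kappa+o(|\kappa|),&\|Xu_*\|+\|X^*u_*\|&=o(|\kappa|^{1/2}),\label{exp2}
\end{align}
and $|\langle u,Xu_*\rangle|+|\langle u_*,Xu\rangle|=O(|\zeta|)$.
\end{lemma}

\begin{proof}
Since $R_0(z)$ is diagonal, the threshold channel can be treated separately. This is done in the Appendix. For the other channels, and for any $u\in\NN$, the equation $(K_0-\lambda_0)\psi^\flat=f^\flat$ gives
\[
R_0(z)f^\flat=\psi^\flat+\zeta R_0(z)\psi^\flat,\qquad R_0(z)^*f^\flat=\psi^\flat+\bar\zeta R_0(z)^*\psi^\flat .
\]
These identities hold for $z\in\C_+$, and extend to real $z$ near $\lambda_0$ by (R1) and Lemma \ref{lemKer}.i). On these channels $R_0(z)$ is uniformly bounded from $\K_s$ to $\K_{-s}$, for $s>\frac12$ and $z$ near $\lambda_0$. Their contribution to $Xu$ and to $X^*u$ is therefore $O(|\zeta|)$. Their contribution to $\langle u,Xu'\rangle$, for any $u,u'\in\NN$, is
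\[
\zeta\big\langle R_0(z)^*f^\flat,\psi'^\flat\big\rangle=\zeta\langle\psi^\flat,\psi'^\flat\rangle+O(|\zeta|^2).\qedhere
\]
\end{proof}

\subsection{Contribution of a singular point}

For $z\in\Cp\setminus\Sigma$ we set
\[
\Sc(z):=M(z)^*M(z)^{-1}=1-2i\,\big(\im M(z)\big)M(z)^{-1},\qquad D(z):=\detp\Sc(z).
\]
By Lemma \ref{lemM}, the function $D$ is continuous, non-vanishing and $1$-periodic, and $D(z)\to1$ as $\im z\to\infty$. For real $\lambda$ one has $\Sc=1-2\pi iZ^*ZM^{-1}$. This operator has the same eigenvalues different from $1$ as $S(\lambda)$, with the same multiplicities, so $D(\lambda)=\detp S(\lambda)$.

Let $C_\eps$ be the half-circle in $\Cp$ which goes from $\lambda_0-\eps$ to $\lambda_0+\eps$. Set $\nu_0:=\nu$ if $\lambda_0=0$, and $\nu_0:=0$ otherwise.

\begin{prop}\label{propLoc}
The operator $M(z)$ is invertible for all $z\in\Cp\setminus\{\lambda_0\}$ close to $\lambda_0$. The limits $S(\lambda_{0\pm})$ exist in $1+\Sp_p$. They are equal, unless $\nu_0=\frac12$, in which case $S(0_+)=(1-2\Pi)S(0_-)$. Finally,
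\[
\lim_{\eps\to0}\Var_{C_\eps}[D]=2\pi\big(\dim\ker(K-\lambda_0)+\nu_0\big).
\]
\end{prop}

\begin{proof}
1) \emph{Reduction to a finite matrix.} Let $P$ be the orthogonal projection onto $\NN$, and let $M_1(z):=M(z)+P$. Since $PM(\lambda_0)=M(\lambda_0)P=0$, the operator $M_1(z)$ is invertible near $\lambda_0$, and
\begin{equation}\label{M1P}
M_1^{-1}P=P-M_1^{-1}XP,\qquad PM_1^{-1}=P-PXM_1^{-1}.
\end{equation}
Consider on $\NN$ the operator
\[
m:=P-PM_1^{-1}P=PXP-PXM_1^{-1}XP .
\]
We have $M=(1-PM_1^{-1})M_1$, and the first factor has determinant $\det m$. So $M$ is invertible if and only if $m$ is, and in that case
\begin{equation}\label{wood}
M^{-1}=M_1^{-1}+M_1^{-1}Pm^{-1}PM_1^{-1}.
\end{equation}

Let $\ell:=\dim\ker(K-\lambda_0)$. Choose a basis $u_1,\dots,u_\ell$ of $\NN_e$ whose associated eigenvectors are orthonormal, and append $u_*$ if $\nu_0\ne0$. Set $\theta_j:=\zeta^{1/2}$ for $j\le\ell$ and $\theta_*:=\kappa^{1/2}$. By Lemma \ref{lemExp},
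\begin{equation}\label{mu}
\mu_{ij}:=\langle u_i,mu_j\rangle=\theta_i\big(\delta_{ij}+o(1)\big)\theta_j .
\end{equation}
Hence $m$ is invertible for small $\zeta\ne0$. Moreover $\det m=\zeta^\ell\big(c+o(1)\big)$ with $c>0$ if $\nu_0=0$, and the same holds with an extra factor $\kappa$ if $\nu_0\neq0$. Along $C_\eps$ the argument of $\zeta$ changes by $-\pi$, and that of $\kappa$ by $-\pi\nu_0+o(1)$. Therefore
\begin{equation}\label{varm}
\lim_{\eps\to0}\Var_{C_\eps}[\det m]=-\pi(\ell+\nu_0).
\end{equation}

2) \emph{Limits of the scattering matrix.} Let $z=\lambda$ be real. Define $S_1$ by \eqref{defS} with $M_1$ in place of $M$. It is continuous in $1+\Sp_p$ near $\lambda_0$. By \eqref{wood},
\[
S-S_1=-2\pi i\sum_{i,j}(\mu^{-1})_{ij}\,\big|ZM_1^{-1}u_i\big\rangle\big\langle Z(M_1^*)^{-1}u_j\big| .
\]
By \eqref{M1P} and Lemma \ref{lemExp}, both $ZM_1^{-1}u_i$ and $Z(M_1^*)^{-1}u_i$ are equal to $Zu_i+o(|\theta_i|)$. In addition,
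\[
\pi\|Zu_i\|^2=\im\langle u_i,Xu_i\rangle=\im(\theta_i^2)+o(|\theta_i|^2).
\]
The right-hand side is $o(|\theta_i|^2)$, except when $d=3$, $u_i=u_*$ and $\zeta>0$. Apart from this case, \eqref{mu} shows that $S-S_1\to0$.

In the exceptional case $\kappa=i|\kappa|$ and $\pi\|Zu_*\|^2=|\kappa|(1+o(1))$. Since $f_0$ is integrable with integral $1$, the component of $Zu_*$ in the channel $0$ is
\[
2^{-1/2}\zeta^{1/4}\hat f_0(\sqrt\zeta\,\cdot)=(|\kappa|/\pi)^{1/2}\big(\e+o(1)\big).
\]
It exhausts the norm to leading order, so $Zu_*=(|\kappa|/\pi)^{1/2}(\e_0+o(1))$. Then \eqref{mu} gives $S-S_1\to-2\Pi$.

The rank of $S-S_1$ is bounded, so these limits hold in trace norm. Since $\Gamma(0)=0$, the operator $S_1(0)$ acts as the identity on the channel $0$. The statements on $S(\lambda_{0\pm})$ follow.

3) \emph{Variation of the argument.} Let $\Sc_1:=M_1^*M_1^{-1}$, which is continuous in $1+\Sp_p$ and invertible near $\lambda_0$. One has
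\[
\Sc=\big(1-P(M_1^*)^{-1}\big)\,\Sc_1\,\big(1-PM_1^{-1}\big)^{-1}.
\]
So $\Sc-\Sc_1$ has finite rank, and \eqref{detrank} yields
\[
D=\detp\Sc_1\cdot\frac{\overline{\det m}}{\det m}\cdot e^{h},\qquad h:=\Tr\big[g(\Sc)-g(\Sc_1)\big].
\]
The variation of the first factor along $C_\eps$ tends to $0$. That of the second tends to $2\pi(\ell+\nu_0)$ by \eqref{varm}. Since $h$ is continuous on $C_\eps$, that of the third is $\im h(\lambda_0+\eps)-\im h(\lambda_0-\eps)$.

At real points, expand the differences of powers in $h$ as telescoping sums. Each term contains the finite rank factor $M^{-1}-M_1^{-1}$, and the cyclicity of the trace gives $h=\Tr[g(S)-g(S_1)]$. By step 2), this tends to $0$, or to $g(-1)$ in the exceptional case. Both numbers are real, so the third factor does not contribute in the limit.
\end{proof}

\subsection{Closing the contour}\label{secContour}

\begin{proof}[Proof of Theorem \ref{thmLev}]
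By Proposition \ref{propLoc} and periodicity, the closed set $\Sigma$ has no accumulation point. Together with \eqref{defN} and Lemma \ref{lemKer}.iii), this proves i). Statement ii) follows from the same proposition.

Choose $\lambda_*\in(-1,0)\setminus\Sigma$ and consider the rectangle $[\lambda_*,\lambda_*+1]\times[0,L]\subset\Cp$. Indent its lower side by the half-circles $C_\eps$ around the finitely many points of $\Sigma\cup\{0\}$ which lie on it. The function $D$ is continuous and non-vanishing on the resulting simply connected region, so the variation of its argument along the boundary is $0$.

The two vertical sides cancel by periodicity, and the contribution of the upper side tends to $0$ as $L\to\infty$. As $\eps\to0$, the real segments contribute $\Var_{(0,1)}[\detp S]$, by ii) and periodicity. The half-circles contribute $2\pi(N+\nu)$, by Proposition \ref{propLoc} and \eqref{defN}. This proves iii).
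\end{proof}

The possible situations are collected below.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Threshold resonance & $S(0_+)S(0_-)^{-1}$ & $\frac1{2\pi}\Var_{(0,1)}[\detp S]$\\ \hline\hline
$\ge3$ & no & $1$ & $-N$\\ \hline
$3$ & yes & $1-2\Pi$ & $-N-\frac12$\\ \hline
$4$ & yes & $1$ & $-N-1$\\ \hline
\end{tabular}
\end{center}

One consequence is a criterion for the absence of bound states which involves only scattering data.

\begin{corol}
If $N\ge1$, then every point of the unit circle is an eigenvalue of $S(\lambda)$ for some $\lambda\in[0,1]$. Here $S(0)$ and $S(1)$ stand for $S(0_+)$ and $S(1_-)$.
\end{corol}

\begin{proof}
The point $1$ is an eigenvalue because of the closed channels. Suppose that some $y_0\neq1$ is never an eigenvalue. Let $\log$ be the branch on the circle cut at $y_0$ with $\log1=0$. Then $(\log+g)(y)=O(|1-y|^p)$, and $\im\Tr[(\log+g)(S(\lambda))]$ is a continuous argument of $\detp S(\lambda)$. By Theorem \ref{thmLev}.ii), its values at the two end points differ by $0$ or $\pm\pi$. Hence $N+\nu\le\frac12$.
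\end{proof}

\section{The elastic phase shift}\label{secEl}

In this section $d=3$ and $V$ is radial in $x$. The elastic $s$-wave amplitude at the energy $E=\lambda+n>0$ is
\[
s(E):=\langle\e_n,S(\lambda)\e_n\rangle .
\]
It depends only on $E$, because $S(\lambda+1)=\tau^*S(\lambda)\tau$. By Theorem \ref{thmLev}.ii) it is continuous on $[0,\infty]$, with $s(\infty)=1$, and $s(0)=1$ if $\nu=0$. When $s$ does not vanish, the elastic phase shift $\delta$ is the continuous function defined by $s=|s|e^{2i\delta}$ and $\delta(\infty)=0$.

For a static potential with $\nu=0$, Levinson's theorem says that $\delta(0)/\pi$ is the number of radial bound states. The relation proposed in \cite{MS} is the same statement for time-periodic potentials. It may well hold in particular models, but it is false as a general law.

\begin{theorem}\label{thmEl}
There are real radial functions $V_0,W_1,W_2,W_3\in C_c^\infty(\R^3)$ with the following property. For all small $\eps>0$, the potential
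\[
V_\eps(t,x):=V_0(x)+\eps W(t,x),\qquad W(t,x):=2\sum_{n=1}^3\cos(nt)\,W_n(x),
\]
has $N=0$ and $\nu=0$, its elastic amplitude does not vanish, and $\delta(0)=\pi$.
\end{theorem}

\begin{proof}
1) \emph{Choice of the potential.} Take a radial well $V_0\le0$ whose strength is slightly above the first critical value. Then $H:=-\Delta+V_0$ has exactly one eigenvalue $\lambda_0$, which lies in $(-1,0)$, and $0$ is neither an eigenvalue nor a resonance of $H$. Let $\varphi>0$ be the normalized eigenfunction, which is radial. The $s$-wave amplitude $s_0=e^{2i\delta_0}$ of $H$ satisfies $\delta_0(0)=\pi$.

Fix a weight exponent $\sigma>1$, let $r_H(z):=(H-z)^{-1}$, and set
\[
\Gamma_\pm(E):=\Gamma(E)\big(1-V_0\,r_H(E\pm i0)\big).
\]
We use the standard facts of static scattering theory \cite{JK,Ya}. Apart from its pole at $\lambda_0$, the resolvent $r_H$ satisfies (R1). One has $\im r_H(E+i0)=\pi\Gamma_-(E)^*\Gamma_-(E)$ for $E\geq 0$, so that $\Gamma_-(E)$ is bounded on $\HH_\sigma$ uniformly in $E$. Finally $\Gamma_+(E)=S_H(E)\Gamma_-(E)$, where $S_H$ is the scattering matrix of $H$.

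Since $W_n\varphi$ is radial, $\Gamma_-(E)W_n\varphi$ is a multiple of $\e$. The coefficient is the integral of $W_n\varphi$ against the radial scattering solution of energy $E$, which is not identically $0$. So we can choose $W_n$ such that the continuous functions
\[
\gamma_n(\lambda):=\|\Gamma_-(\lambda+n)W_n\varphi\|^2,\qquad n=1,2,3,
\]
satisfy $\gamma_n(\lambda_0)=1$. We set $\gamma_n:=0$ for $n\ge4$.

2) \emph{The resolvent.} Let $z\in\C_+$ with $-1\le\mathrm{Re}\,z\le0$, and let $\Phi\in\K$ be the function $\varphi$ placed in the channel $0$. The resolvent of $K_0+V_0$ is
\[
R^0(z)=\bigoplus_n r_H(z+n)=\frac{|\Phi\rangle\langle\Phi|}{\lambda_0-z}+Q(z),
\]
where $Q(z)\in\mathcal B(\K_\sigma,\K_{-\sigma})$ is bounded and continuous up to the real axis. For small $\eps$ we can define
\[
Q_\eps:=(1+\eps QW)^{-1}Q=Q+O(\eps),\qquad q:=\lambda_0-z-\eps^2\langle W\Phi,Q_\eps W\Phi\rangle .
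\]
The resolvent $R_\eps$ of $K_0+V_\eps$ solves $(1+\eps R^0W)R_\eps=R^0$. We invert the rank one part of this equation and use $\langle\Phi,W\Phi\rangle=0$. This gives
\begin{equation}\label{Reps}
R_\eps=Q_\eps+q^{-1}\,(1-\eps Q_\eps W)|\Phi\rangle\langle\Phi|(1-\eps WQ_\eps).
\end{equation}

The vector $W\Phi$ has the component $W_n\varphi$ in the channels $\pm n$, $n=1,2,3$, and no other. Hence for $\lambda\in[-1,0]$,
\[
q(\lambda)=\lambda_0-\lambda+O(\eps^2),\qquad\im q(\lambda)=-\pi\eps^2\sum_{n=1}^3\gamma_n(\lambda)+O(\eps^3).
\]
Let $I$ be an open neighbourhood of $\lambda_0$ in $[-1,0]$ on which $\frac{15}{16}\le\gamma_n\le\frac{17}{16}$ for $n=1,2,3$. For small $\eps$ we obtain
\begin{equation}\label{qbound}
|q|\ge\tfrac{45}{16}\pi\eps^2-O(\eps^3)\ \text{ on }I,\qquad|q|\ge c>0\ \text{ on }[-1,0]\setminus I .
\end{equation}
So $q$ has no zero on $[-1,0]$, and $R_\eps(z)\in\mathcal B(\K_\sigma,\K_{-\sigma})$ is continuous up to this segment. Since $M(z)^{-1}=J-JvR_\eps(z)vJ$ on $\C_+$, the operator $M(\lambda)$ is invertible for all $\lambda\in[-1,0]$. By Lemma \ref{lemKer}, $N=\nu=0$.

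3) \emph{The elastic amplitude.} Set $T:=\eps W-\eps^2WR_\eps W$. The resolvent equations give
\[
vM^{-1}v=V_\eps-V_\eps R_\eps V_\eps=V_0-V_0R^0V_0+(1-V_0R^0)\,T\,(1-R^0V_0).
\]
We take the diagonal block in a channel $n\ge1$, where $R^0$ has no pole, and insert it into \eqref{defS}. For $\lambda\in[-1,0]$ and $E=\lambda+n>0$, this yields
\[
s(E)=s_0(E)\Big(1-2\pi i\,\big\langle\Gamma_-(E)^*\e,\;T_{nn}(\lambda)\,\Gamma_-(E)^*\e\big\rangle\Big).
\]
By \eqref{Reps}, $T=O(\eps)-\eps^2q^{-1}\big(|W\Phi\rangle\langle W\Phi|+O(\eps)\big)$ in $\mathcal B(\K_{-\sigma},\K_\sigma)$. Therefore
\[
\frac{s(E)}{s_0(E)}-1=\frac{2\pi i\,\eps^2}{q(\lambda)}\big(\gamma_n(\lambda)+O(\eps)\big)+O(\eps),
\]
uniformly in $\lambda$ and $n$. By \eqref{qbound}, the modulus of the right-hand side is at most $\frac{34}{45}+O(\eps)$, which is less than $1$ for small $\eps$.

Thus $s/s_0$ stays in the open right half-plane for all $E\in[0,\infty]$. In particular $s$ does not vanish, and $2(\delta-\delta_0)$ is the principal argument of $s/s_0$. Since $s(0)=s_0(0)=1$, we conclude that $\delta(0)=\delta_0(0)=\pi$.
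\end{proof}

\begin{rem}
In this example the winding number of Theorem \ref{thmLev} is $-1$ for $\eps=0$ and $0$ for small $\eps>0$. The full scattering matrix thus gains one turn when the bound state is destroyed. The proof shows that none of the three elastic amplitudes involved does so, each channel carrying only one third of the decay rate.
\end{rem}

\appendix

\section{The threshold channel}

We complete the proof of Lemma \ref{lemExp}. Here $\lambda_0=0$, and we write $f,f'$ for the components $f_0,f_0'$ associated with two vectors of $\NN$. By Lemma \ref{lemKer}.ii), one has $f\in L^2$ and $\langle x\rangle^\eta f\in L^1$ for some $\eta>0$. If $\int f=0$, then also $\langle x\rangle f\in L^1$.

Let $k:=\sqrt\zeta$, with $\im k\ge0$ and $|k|\le1$. The operator $r(\zeta)-r(0)$ is the convolution with
\[
G(x):=|x|^{2-d}\big(F(k|x|)-F(0)\big),\qquad F(y):=\tfrac i4\big(\tfrac y{2\pi}\big)^{d/2-1}H^{(1)}_{d/2-1}(y),
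\]
and one has $|F(y)|\le C\langle y\rangle^{(d-3)/2}$ for $y$ in the closed first quadrant. We have to estimate $\|w\,(G*f)\|$ and $Y:=\langle f,G*f'\rangle$. The operator $X^*$ has the conjugate kernel and obeys the same bounds.

Two observations will be used. First, H\"older's inequality gives
\begin{equation}\label{holder}
\|w\phi\|\le C\|\phi\|_{L^b}\qquad\text{for}\quad\frac{2d}{d-2}\le b<\frac{2d}{d-\rho}.
\end{equation}
Second, for two vectors of $\NN_e$ it suffices to show that $Y/\zeta$ has a limit as $\zeta\to0$ in $\Cp$. Indeed, along the negative axis
\[
\frac Y\zeta=\int\frac{\overline{\hat f}\,\hat f'}{|\xi|^2(|\xi|^2-\zeta)}\,d\xi\longrightarrow\langle\psi_0,\psi_0'\rangle
\]
by dominated convergence, which identifies the limit.

\medskip
\noindent\emph{The case $d=3$.} Here $G=(e^{ik|x|}-1)/(4\pi|x|)$, so that
\[
|G|\le C\min\big(|k|,|x|^{-1}\big),\qquad|\nabla G|\le C|k|\min\big(|k|,|x|^{-1}\big).
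\]
With $b>6$ in \eqref{holder} we get $\|w(G*f)\|\le C|k|^{1-3/b}=o(|k|^{1/2})$. Moreover $G/k\to i/4\pi$ boundedly, so $Y=\kappa+o(|\kappa|)$ when both vectors are $u_*$. This gives \eqref{exp2}.

If $\int f=0$, then $G*f=\int\big(G(\cdot-y)-G\big)f(y)\,dy$, and therefore
\[
\|G*f\|_{L^b}\le\|\nabla G\|_{L^b}\,\big\||x|f\big\|_{L^1}\le C|k|^{2-3/b},\qquad3<b\le\infty .
\]
The choice $b=6$ gives the second estimate in \eqref{exp1}. The choice $b=\infty$ shows that the mixed terms are $O(|\zeta|)$. Finally, $(G-ik/4\pi)/\zeta$ is bounded by $|x|/8\pi$ and converges pointwise to $-|x|/8\pi$. If $\int f=\int f'=0$, the constant $ik/4\pi$ does not contribute to $Y$, and $Y/\zeta$ converges by dominated convergence.

\medskip
\noindent\emph{The norms for $d\ge4$.} Fix $\vartheta\in(1,\rho/2)$. Since $F(y)-F(0)=O(|y|^2|\log|y||)$ near $0$, one has
\[
|G|\le C|k|^\vartheta\big(|x|^{2+\vartheta-d}+|x|^{-(d-1)/2}\big).
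\]
Both powers are locally integrable and decay faster than $|x|^{-(d-\rho)/2}$. So they belong to $L^1+L^b$ for some $b$ allowed in \eqref{holder}. As $f\in L^1\cap L^2$, Young's inequality gives $\|w(G*f)\|=O(|k|^\vartheta)=o(|\zeta|^{1/2})$. This proves the norm estimates in \eqref{exp1} and \eqref{exp2}.

\medskip
\noindent\emph{The form for $d=4$.} The expansion of $H_1^{(1)}$ gives, with a constant $\beta$,
\[
G=\kappa+\zeta\Big(\beta-\frac{\log|x|}{8\pi^2}+\omega(k|x|)\Big),
\]
where $\omega(y)\to0$ as $y\to0$ and $|\omega(y)|\le C\log(2+|y|)$. The function $1+|\log|x-y||$ is integrable against $|f(x)f'(y)|$. By dominated convergence,
\[
Y=\kappa\,\overline{\textstyle\int f}\,{\textstyle\int f'}+\zeta\big(A(f,f')+o(1)\big)
\]
for some number $A(f,f')$. This contains the three assertions on $Y$.

\medskip
\noindent\emph{The form for $d\ge5$.} Here $\NN_e=\NN$ and $F(y)=F(0)+c_dy^2+o(|y|^2)$. So $G/\zeta$ converges pointwise, and it is bounded by $C\big(|x|^{4-d}+|x|^{-(d-1)/2}\big)\in L^1+L^\infty$. Since $f,f'\in L^1\cap L^2$, the quotient $Y/\zeta$ converges by dominated convergence. \qed

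\end{document}
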